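\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{\large $p$-SATURATIONS OF KAWANAKA'S GAMES\\
AND THE $p'$-COMPONENT THEOREM\\ FOR $d$-COMPLETE POSETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawanaka attached a hook-removal game to every minuscule element of a simply-laced Kac-Moody Weyl group, and hence to every $d$-complete poset. Young diagrams give Welter's game. For every prime $p$, we determine the Sprague-Grundy function $\sg$ of the $p$-saturations of all these games, and we prove two facts about a $d$-complete poset $\mathcal P$:
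(1) its number of linear extensions is prime to $p$ exactly when $\sg(\mathcal P)=|\mathcal P|$;
(2) it has an order filter with $\sg(\mathcal P)$ elements whose number of linear extensions is prime to $p$.
For Young diagrams, these are Irie's theorems on representations of symmetric groups. Our proof comes from a congruence in the nil-Hecke ring and uses no classification. We also show that $p=2$ is the only prime for which a saturation can always be obtained by removing a bounded number of hooks per move.
\end{abstract}

\section{Introduction}

\subsection{Kawanaka's games}
In Welter's game, finitely many coins lie on distinct squares $0,1,2,\dots$, and a move takes one coin to a vacant square with a smaller number. Equivalently, a move removes a hook from a Young diagram. Welter \cite{We} and Sato \cite{Sa} computed the Sprague-Grundy function of this game. Sato saw that the answer resembles the hook-length formula, and he conjectured a connection with representations of symmetric groups. Irie \cite{I1} found one. If $p$ is a prime and $m$ is the Sprague-Grundy number of a Young diagram in a base-$p$ version of the game, then the corresponding irreducible representation, restricted to $\Sym(m)$, has a component of degree prime to $p$. In \cite{I2}, he calls this the \emph{$p'$-component theorem} and extends it to tuples of Young diagrams.

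Young diagrams form only one of the families that have a hook-length formula, and Kawanaka \cite{K1,K2} showed that the game extends along with the formula. Let $A=(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix, with $I$ finite or countable. Let $Q=\bigoplus_i\ZZ\alpha_i$ be the root lattice, with the form $(\alpha_i,\alpha_j)=a_{ij}$. We write $\Phi^+$ for the set of positive real roots and $\hgt\beta$ for the height of $\beta$. A \emph{weight} is a homomorphism $\lambda\colon Q\to\ZZ$, written $\beta\mapsto(\lambda,\beta)$. Each element of $Q$ defines a weight through the form.

A weight $\lambda$ is a \emph{position} if $(\lambda,\beta)\ge-1$ for all $\beta\in\Phi^+$ and the set
\[
 D(\lambda)=\{\beta\in\Phi^+:(\lambda,\beta)=-1\}
\]
is finite. We call $|\lambda|=|D(\lambda)|$ its \emph{size}. In \emph{Kawanaka's game} $\cK(A)$, a move replaces $\lambda$ by $\lambda+\beta$ for some $\beta\in D(\lambda)$. It lowers the size by the \emph{hook length} $\hgt\beta$, and it is called \emph{simple} if $\hgt\beta=1$. Let $e(\lambda)$ be the number of ways to finish the game from $\lambda$ by simple moves. The hook-length formula of Peterson and Proctor (see \cite{Na} for a proof in this generality) is
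\begin{equation}\label{eq:hook}
 e(\lambda)=\frac{|\lambda|!}{\prod_{\beta\in D(\lambda)}\hgt\beta}.
\end{equation}

Positions correspond to Peterson's minuscule elements. By Proctor \cite{Pr}, each finite $d$-complete poset $\mathcal P$ is represented by a position $\lambda$, in the following sense. The positions reached from $\lambda$ by simple moves correspond to the order filters of $\mathcal P$, and a simple move deletes a minimal element of the filter. Thus $e$ counts linear extensions. Young diagrams, shifted Young diagrams and rooted forests give Welter's game, Turning Turtles and Hackenbush on forests, respectively (see \cite{BCG} and Section \ref{sec:sat}).

Our aim is to prove the $p'$-component theorem for all of Kawanaka's games by one argument.

\subsection{$p$-Saturations}
Fix a prime $p$. Let $\Gamma$ be a game in which each position $X$ has a finite number $|X|_\Gamma$ of options. The \emph{derived game} $\Gamma'$ keeps those moves $X\to Y$ of $\Gamma$ for which $p$ divides $|X|_\Gamma-|Y|_\Gamma$. Put $\Gamma^{(0)}=\Gamma$ and $\Gamma^{(L+1)}=(\Gamma^{(L)})'$, and let $w_L(X)$ be the number of options of $X$ in $\Gamma^{(L)}$. In $\cK(A)$, we have $w_L(\lambda)=0$ for large $L$, and we define
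\begin{equation}\label{eq:psi}
 \psi(\lambda)=\sum_{L\ge0}\bigl(w_L(\lambda)\bmod p\bigr)\,p^L .
\end{equation}
For a Young diagram, $w_L$ is the number of hook lengths divisible by $p^L$. This fails in general, and the iteration is needed. For example, if $p=2$, the shifted diagram $(3,1)$ has hook lengths $4,3,1,1$, but $(w_0,w_1,w_2)=(4,1,0)$.

For $k\in\{2,3,\dots,\infty\}$, let $\Gamma_{p,k}$ be the game in which $X\to Y$ is a move when, for some $L$,
\begin{enumerate}
\item $\Gamma^{(L)}$ has a path of length less than $k$ from $X$ to $Y$, and
\item $w_L(X)\not\equiv w_L(Y)\pmod p$.
\end{enumerate}
So a move removes at most $k-1$ hooks, and $\cK(A)_{p,2}=\cK(A)$. For Welter's game, $\Gamma_{p,k}$ is Irie's game with $p$-index $k$ (Section \ref{sec:young}). Following \cite{I1}, we call $\Gamma_{p,k}$ a \emph{$p$-saturation} of $\Gamma$ if its Sprague-Grundy function equals that of $\Gamma_{p,\infty}$. We write $\sat_p(\Gamma)$ for the least such $k$.

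\subsection{Main results}
\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $\lambda$ be a position in a $p$-saturation of $\cK(A)$. Then
\[
 \sg(\lambda)=\psi(\lambda).
\]
Moreover:
\begin{enumerate}
\item[\textnormal{(1)}] $e(\lambda)$ is prime to $p$ if and only if $\sg(\lambda)=|\lambda|$.
\item[\textnormal{(2)}] Some descendant $\mu$ of $\lambda$ has size $\sg(\lambda)$ and has $e(\mu)$ prime to $p$.
\end{enumerate}
\end{thm}

For Young diagrams, (1) is Macdonald's criterion \cite{Ma} in the form given in \cite{I1}, and (2) is the $p'$-component theorem. Irie's formula for $\sg$ also holds for composite $p$. Our proof needs $p$ to be prime.

If a $d$-complete poset $\mathcal P$ is represented by $\lambda$, we write $\sg(\mathcal P)=\sg(\lambda)$.

\begin{cor}\label{cor:dc}
The number of linear extensions of a finite $d$-complete poset $\mathcal P$ is prime to $p$ if and only if $\sg(\mathcal P)=|\mathcal P|$. In all cases, $\mathcal P$ has an order filter with $\sg(\mathcal P)$ elements whose number of linear extensions is prime to $p$.
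\end{cor}

Shifted diagrams give a statement about a double cover $\widetilde{\Sym}(n)$ of $\Sym(n)$. The \emph{bar lengths} of a strict partition $\xi$ are the numbers $\xi_i+\xi_j$ with $i<j$, together with the numbers $\xi_i-y$, where $0\le y<\xi_i$ and $y$ is not a part of $\xi$.

\begin{cor}\label{cor:spin}
Let $p$ be an odd prime and $\xi$ a strict partition of $n$. Let $b_L$ be the number of bar lengths of $\xi$ divisible by $p^L$, and put $m=\sum_L(b_L\bmod p)p^L$. An irreducible spin representation of $\widetilde{\Sym}(n)$ indexed by $\xi$, when restricted to $\widetilde{\Sym}(m)$, has an irreducible component of degree prime to $p$.
\end{cor}

Theorem \ref{thm:main} has two further interpretations, which we do not use below. First, if $A$ is simply laced, then $e(\lambda)$ is the dimension of an irreducible module of a Khovanov-Lauda-Rouquier algebra, constructed by Kleshchev and Ram \cite{KR}. Its restriction to $m$ strands is a sum of the modules of the descendants of size $m$, so (2) is the $p'$-component theorem for these modules. Second, $e(\lambda)$ is the degree of a Schubert variety $X_\lambda$. By Chevalley's formula and the theorem, the Sprague-Grundy numbers of the descendants of $\lambda$ are exactly the $n$ for which the $n$th power of the hyperplane class of $X_\lambda$ is nonzero modulo $p$.

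The second interpretation suggests the proof. The derived game describes the fixed locus of an element of order $p$ in the torus. We compare the powers of the hyperplane class on $X_\lambda$ and on this fixed locus, in the spirit of Smith theory (see \cite{Wi} for localization to reflection subgroups in representation theory). The comparison is carried out algebraically, with the divided difference operators of Kostant and Kumar \cite{KK}.

Finally, we ask how many hooks a player must be allowed to remove at once.

\begin{thm}\label{thm:index}
\begin{enumerate}
\item[\textnormal{(1)}] $\sat_2(\cK(A))=2$ for every $A$.
\item[\textnormal{(2)}] If $p$ is an odd prime, then for every integer $k$ there is a finite tree whose Cartan matrix $A$ satisfies $\sat_p(\cK(A))>k$.
\end{enumerate}
\end{thm}

Part (1) says that for $p=2$, the function $\psi$ is the Sprague-Grundy function of the original game. This is Kawanaka's solution of his games \cite{K1,K2}, stated in our notation, and the idea of passing repeatedly to the hooks of even length is his. We include a short proof. Part (2) shows that no bound depending only on $p$ can replace it for odd $p$.

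\subsection{Organization}
Section \ref{sec:pre} collects facts about positions and constructs their quotients. Section \ref{sec:sat} characterizes the positions with $\psi(\lambda)=|\lambda|$ and treats the three classical families. In Section \ref{sec:proof}, the main results are deduced from three lemmas. Section \ref{sec:nil} proves the first of them, which is the central step, and Section \ref{sec:index} proves the other two.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $\NN=\{0,1,\dots\}$. We write $\oplus$ for addition without carry in base $p$, and $\ord$ for the $p$-adic valuation.

Let $W$ be the Weyl group of $A$ and $\Phi=\Phi^+\cup-\Phi^+$. For $\beta\in\Phi$, we have $(\beta,\beta)=2$ and $s_\beta v=v-(v,\beta)\beta$. Put $s_i=s_{\alpha_i}$. A weight $\Lambda$ is \emph{dominant} if $(\Lambda,\alpha_i)\ge0$ for all $i$. We use the following standard facts \cite{Hu,Kac}.
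\begin{enumerate}
\item[(W1)] $W$ is a Coxeter group on the $s_i$. The order of $s_is_j$ is $2$, $3$ or $\infty$ according as $a_{ij}=0$, $a_{ij}=-1$ or $a_{ij}\le-2$. Each $w\in W$ makes only finitely many positive roots negative, and $s_i$ does so only for $\alpha_i$.
\item[(W2)] An orbit contains at most one dominant weight $\Lambda$. The stabilizer of $\Lambda$ is generated by the $s_i$ with $(\Lambda,\alpha_i)=0$.
\item[(W3)] For $\mu\in W\Lambda$, there is a unique shortest $w$ with $\mu=w\Lambda$. If $(\mu,\alpha_i)>0$, then $s_iw$ is longer than $w$ and is the shortest element for $s_i\mu$. If $(\mu,\alpha_i)<0$, then $s_iw$ is shorter than $w$. If $(\mu,\alpha_i)=0$, then $s_iw=ws_j$ for some $j$ with $(\Lambda,\alpha_j)=0$, and this element is longer than $w$.
\end{enumerate}

For a dominant $\Lambda$, form the lattice $\ZZ\Lambda\oplus Q$, in which $\Lambda$ is a formal symbol. The group $W$ acts on it by the same formula for $s_\beta$. By (W2), the orbit of $\Lambda$ in this lattice maps bijectively to its orbit among weights. We identify the two orbits, so that $\Lambda-\mu$ is a well-defined element of $Q$ for $\mu\in W\Lambda$.

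We need one computation in rank two. Let $r_0,r_1$ be distinct positive roots with $b=(r_0,r_1)\ge2$. Define $r_j$ for $j\in\ZZ$ by
\begin{equation}\label{eq:string}
 r_{j-1}+r_{j+1}=b\,r_j .
\end{equation}
Then $(r_j,r_{j+1})=b$ and $r_{j\pm1}=-s_{r_j}r_{j\mp1}$, so every $r_j$ is a root. Let $u_0=0$, $u_1=1$ and $u_{j+1}=bu_j-u_{j-1}$. This sequence is strictly increasing, and
\begin{equation}\label{eq:string2}
 r_{m-j}=u_{j+1}r_m-u_jr_{m+1},\qquad r_{m+1+j}=u_{j+1}r_{m+1}-u_jr_m\qquad(j\ge0).
\end{equation}
In particular, the $r_j$ are distinct.

\subsection{Games}
A game is a directed graph in which the paths from each vertex have bounded length. The \emph{options} of a position are its out-neighbors. Its \emph{descendants} are the ends of the paths from it, including the position itself. The number $\sg(X)$ is the least element of $\NN$ that differs from $\sg(Y)$ for every option $Y$ of $X$.

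A map $f$ from the positions of $\Gamma$ to those of $\Delta$ is a \emph{covering} if, for each $X$, it maps the options of $X$ bijectively onto the options of $f(X)$. Paths from $f(X)$ then lift to paths from $X$. A covering preserves the number of options, so it is also a covering from $\Gamma^{(L)}$ to $\Delta^{(L)}$ for every $L$.

The next two lemmas are well known; compare \cite{Na,Pr}.

\begin{lem}\label{lem:move}
Let $\lambda$ be a position and $\beta\in D(\lambda)$.
\begin{enumerate}
\item[\textnormal{(1)}] $\lambda+\beta=s_\beta\lambda$ is a position, and $D(\lambda+\beta)=\{s_\beta\gamma:\gamma\in D(\lambda),\ s_\beta\gamma\in\Phi^+\}$.
\item[\textnormal{(2)}] Simple moves lead from $\lambda$ to a dominant weight $\Lambda$, and $|\lambda|=\hgt(\Lambda-\lambda)$. Hence $|\lambda+\beta|=|\lambda|-\hgt\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\in\Phi^+$. If $s_\beta\gamma$ is positive, then $(\lambda+\beta,\gamma)=(\lambda,s_\beta\gamma)\ge-1$. If it is negative, then $(\beta,\gamma)>0$, and so $(\lambda+\beta,\gamma)\ge0$. This gives (1). By (1) and (W1), a simple move lowers the size by one. A position with no simple move is dominant and has size $0$. This gives (2).
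\end{proof}

Distinct roots give distinct options, so $\lambda$ has exactly $|\lambda|$ options. The derived game $\cK(A)'$ therefore consists of the moves whose hook length is divisible by $p$.

\begin{lem}\label{lem:simple}
Let $\lambda$ be a position.
\begin{enumerate}
\item[\textnormal{(1)}] If $\beta,\gamma\in D(\lambda)$ are distinct, then $(\beta,\gamma)\in\{0,1\}$.
\item[\textnormal{(2)}] Every descendant of $\lambda$ can be reached by simple moves.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(\beta,\gamma)<0$, then $s_\beta\gamma$ is positive and $(\lambda,s_\beta\gamma)\le-2$, which is impossible. Suppose that $(\beta,\gamma)\ge2$ and $\hgt\beta\le\hgt\gamma$. Take $r_0=\beta$ and $r_1=\gamma$ in (\ref{eq:string}). For $j\ge0$, the heights of the $r_j$ do not decrease, and the numbers $(\lambda,r_j)$ do not increase. So infinitely many positive roots pair negatively with $\lambda$, which is again impossible.

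(2) Let $\beta\in D(\lambda)$ be non-simple. Choose $i$ with $b=(\beta,\alpha_i)>0$, and put $\gamma=s_i\beta\in\Phi^+$. From $(\lambda,\gamma)\ge-1$, we get $(\lambda,\alpha_i)\in\{-1,0\}$. In the first case, $b=1$ by (1), and $\gamma\in D(\lambda+\alpha_i)$. In the second case, $\gamma\in D(\lambda)$ and $(\lambda+\gamma,\alpha_i)=-b$, so $b=1$ and $\alpha_i\in D(\lambda+\gamma)$. In both cases, the move $\beta=\gamma+\alpha_i$ splits into two moves of smaller height.
\end{proof}

\subsection{Quotients}\label{sec:quot}
Let $q$ be a positive integer. The set $\Psi=\{\beta\in\Phi:q\mid\hgt\beta\}$ is stable under its own reflections. Let $\Psi^+=\Psi\cap\Phi^+$, and let $\Pi$ be the set of elements of $\Psi^+$ that are not sums of two or more elements of $\Psi^+$. The following is a case of the theory of reflection subgroups due to Deodhar \cite{De} and Dyer \cite{Dy}.

\begin{prop}\label{prop:sub}
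The matrix $A^{[q]}=((\gamma,\eta))_{\gamma,\eta\in\Pi}$ is a generalized Cartan matrix. Let $\iota$ be the linear map from its root lattice to $Q$ that sends the simple root indexed by $\gamma$ to $\gamma$. Then $\iota$ maps the positive real roots of $A^{[q]}$ bijectively onto $\Psi^+$.
\end{prop}

\begin{proof}
We claim that $s_\gamma\beta\in\Psi^+$ for $\gamma\in\Pi$ and $\beta\in\Psi^+\setminus\{\gamma\}$. Suppose not. Then $b=(\beta,\gamma)\ge1$ and $b\gamma-\beta\in\Psi^+$. If $b=1$, this decomposes $\gamma$. If $b\ge2$, take $r_0=\gamma$ and $r_1=\beta$ in (\ref{eq:string}). All $r_j$ lie in $\Psi$, and $r_{-1},r_0,r_1$ are positive. Since $s_\gamma r_j=-r_{-j}$, some $r_j$ is negative by (W1). Reversing the sequence if necessary, we find $m\ge1$ with $r_m$ positive and $r_{m+1}$ negative. By (\ref{eq:string2}), $\gamma=u_{m+1}r_m+u_m(-r_{m+1})$, which decomposes $\gamma$. This proves the claim.

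If distinct $\gamma,\eta\in\Pi$ had $(\gamma,\eta)>0$, then $\eta=s_\gamma\eta+(\gamma,\eta)\gamma$ would decompose $\eta$. So $A^{[q]}$ is a generalized Cartan matrix. The map $\iota$ preserves the forms and intertwines the simple reflections of $A^{[q]}$ with the $s_\gamma$. Hence it sends positive real roots into $\Psi^+$ and negative ones into $-\Psi^+$.

Each $\beta\in\Psi^+$ is a sum of elements of $\Pi$, so $(\beta,\gamma)>0$ for some $\gamma\in\Pi$. Either $\beta=\gamma$, or $s_\gamma\beta\in\Psi^+$ has smaller height. Surjectivity follows by induction. Finally, suppose that two real roots have the same image. Applying the Weyl group of $A^{[q]}$, we may assume that one of them is simple. The common image then lies in $\Pi$, so the other root is the same simple root.
\end{proof}

The \emph{$q$-quotient} of a position $\lambda$ is $\lambda^{[q]}=\lambda\circ\iota$. By Proposition \ref{prop:sub}, it is a position of $\cK(A^{[q]})$, and
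\[
 \iota D(\lambda^{[q]})=D(\lambda)\cap\Psi,\qquad(\lambda+\iota\beta)^{[q]}=\lambda^{[q]}+\beta .
\]

\begin{lem}\label{lem:size}
We have $|\lambda^{[q]}|\le\lfloor|\lambda|/q\rfloor$. If equality holds, then $\hgt\iota\beta=q\hgt\beta$ for every $\beta\in D(\lambda^{[q]})$.
\end{lem}

\begin{proof}
Let $k=|\lambda^{[q]}|$. Finish the game from $\lambda^{[q]}$ by $k$ simple moves, and lift them to moves $\gamma_1,\dots,\gamma_k\in\Pi$ from $\lambda$. Their heights are positive multiples of $q$ with sum at most $|\lambda|$. This proves the inequality, and in the case of equality each $\gamma_j$ has height $q$. By Lemma \ref{lem:move}(2), every $\beta\in D(\lambda^{[q]})$ is a combination of the simple roots used in these $k$ moves. The second assertion follows.
\end{proof}

For $q=p$, we write $A'$ and $\lambda'$. The map $\lambda\mapsto\lambda'$ is a covering from $\cK(A)'$ to $\cK(A')$. Hence $w_{L+1}(\lambda)=w_L(\lambda')$, and Lemma \ref{lem:size} gives $w_L(\lambda)\le|\lambda|/p^L$. Therefore (\ref{eq:psi}) is a finite sum, and
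\begin{equation}\label{eq:rec}
 \psi(\lambda)=(|\lambda|\bmod p)+p\,\psi(\lambda').
\end{equation}
Each move of $\cK(A)$ belongs to $\cK(A)^{(L)}$ for a largest $L$, and it changes $w_L$ modulo $p$ for that $L$. Thus $\cK(A)_{p,2}=\cK(A)$.

All inductions on $|\lambda|$ below run over all matrices $A$ at once. They apply to $\lambda'$ because $|\lambda'|<|\lambda|$ when $|\lambda|>0$.

\section{$p$-Saturations}\label{sec:sat}

\subsection{Positions with $\psi(\lambda)=|\lambda|$}
\begin{prop}\label{prop:mac}
Every position satisfies $\psi(\lambda)\le|\lambda|$, with equality if and only if $e(\lambda)$ is prime to $p$.
\end{prop}

\begin{proof}
We use induction on $n=|\lambda|$. The case $n=0$ is trivial. Let $n>0$ and $k=|\lambda'|$. By (\ref{eq:rec}) and Lemma \ref{lem:size},
\[
 \psi(\lambda)\le(n\bmod p)+pk\le n .
\]
Suppose that $k<\lfloor n/p\rfloor$. Then $\psi(\lambda)<n$. Applying Lemma \ref{lem:size} to each $q=p^L$, we also obtain
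\[
 \ord\prod_{\beta\in D(\lambda)}\hgt\beta=\sum_{L\ge1}|\lambda^{[p^L]}|<\sum_{L\ge1}\lfloor n/p^L\rfloor=\ord(n!).
\]
So $p$ divides $e(\lambda)$ by (\ref{eq:hook}).

Suppose that $k=\lfloor n/p\rfloor$. By Lemma \ref{lem:size}, the hook lengths of $\lambda$ divisible by $p$ are $p$ times those of $\lambda'$. Since $\ord(n!)=k+\ord(k!)$, formula (\ref{eq:hook}) gives $\ord e(\lambda)=\ord e(\lambda')$. Also, $\psi(\lambda)=n$ if and only if $\psi(\lambda')=k$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Young diagrams and shifted Young diagrams}\label{sec:young}
Let $\epsilon_0,\epsilon_1,\dots$ be orthonormal vectors, and let $X\subset\NN$ be finite. Define $\lambda$ by $(\lambda,\epsilon_x)=-1/2$ for $x\in X$ and $(\lambda,\epsilon_x)=1/2$ otherwise.

In type $A_\infty$, the positive roots are $\epsilon_x-\epsilon_y$ for $x>y$, of height $x-y$. The weight $\lambda$ is a position, and the game is Welter's game with coins on $X$.

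In type $D_\infty$, we add the roots $\epsilon_x+\epsilon_y$ for $x>y$, of height $x+y$. Again $\lambda$ is a position, and a player may now also remove two coins. The nonzero elements of $X$ form a strict partition $\xi$, and the hook lengths are its bar lengths. A simple move removes a box from the shifted diagram of $\xi$, so $e(\lambda)$ is the number of standard shifted tableaux of shape $\xi$.

Let $q=p^L$, with $p$ odd in type $D_\infty$. We show that every element of $\Pi$ has height $q$. Consider a root $\epsilon_x\pm\epsilon_y\in\Psi^+$ of height at least $2q$. Subtracting $\epsilon_x-\epsilon_{x-q}$ leaves an element of $\Psi^+$, unless the sign is $+$ and $x-q=y$. In that case, $q$ divides $2y$, so $y$ is a positive multiple of $q$, and we subtract $\epsilon_y-\epsilon_{y-q}$ instead.

It follows that a move $\beta\in\Psi^+$ lowers $|\lambda^{[q]}|$ by $(\hgt\beta)/q$. By induction on $L$, the $L$th derived game consists of the moves whose hook length is divisible by $p^L$, and $w_L$ counts those moves.

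In \cite{I1}, a move with $p$-index $k$ lowers fewer than $k$ coins by amounts $d_i$ satisfying $\ord(\sum d_i)=\min\ord(d_i)$. The coins can be moved one at a time, lowest first. So this is our rule for $\Gamma_{p,k}$, with $L=\min\ord(d_i)$.

\subsection{Forests}\label{sec:forest}
Let $F$ be a finite rooted forest with its roots on top, and let $A$ be the Cartan matrix of the underlying graph. Put $(\Lambda,\alpha_v)=1$ if $v$ is a root of $F$, and $(\Lambda,\alpha_v)=0$ otherwise. For a set $U$ of vertices closed under taking parents, let $\lambda_U=\Lambda-\sum_{v\in U}\alpha_v$.

If a vertex $v$ can be added to $U$, then $(\lambda_U,\alpha_v)=1$ and $\lambda_{U\cup\{v\}}=s_v\lambda_U$. By (W1) and induction, $\lambda_U$ is a position of size $|U|$. For $v\in U$, the sum of the simple roots over the subtree of $U$ at $v$ is a real root, and its pairing with $\lambda_U$ is $-1$. These $|U|$ roots exhaust $D(\lambda_U)$. Hence a move is a \emph{cut}: it deletes a vertex together with everything below it. We write $\psi(F)$ for $\psi(\lambda_F)$.

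Let $\bullet F$ be the tree obtained by placing a new root above $F$. Then
\begin{equation}\label{eq:forest}
 \psi(F\sqcup G)=\psi(F)\oplus\psi(G),\qquad\psi(\bullet F)=\psi(F)+1 .
\end{equation}
Indeed, let $F'$ be the forest induced on the vertices whose subtrees have size divisible by $p$. A cut at such a vertex does not change the sizes of the remaining subtrees modulo $p$. So $F\mapsto F'$ is a covering from the derived game to the game on forests, and $\psi(F)=(|F|\bmod p)+p\psi(F')$. We have $(F\sqcup G)'=F'\sqcup G'$. Moreover, $(\bullet F)'$ is $\bullet(F')$ if $|F|\equiv-1\pmod p$, and it is $F'$ otherwise. Now (\ref{eq:forest}) follows by induction.

\section{Proof of the main results}\label{sec:proof}

\subsection{Sprague-Grundy numbers}
Everything in Theorem \ref{thm:main} rests on the following lemma, which is proved in Section \ref{sec:nil}.

\begin{lem}\label{lem:key}
Let $\lambda$ be a position with $e(\lambda')$ prime to $p$. Then $\lambda$ has a descendant $\mu$ such that
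\[
 |\mu|=p|\lambda'|+(|\lambda|\bmod p)\qquad\text{and}\qquad p\nmid e(\mu).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Lemma \ref{lem:key}]
We first show, by induction on $|\lambda|$, that $\lambda$ has a descendant $\mu$ with $|\mu|=\psi(\lambda)$ and $p\nmid e(\mu)$. This is trivial for $|\lambda|=0$. Otherwise, $\lambda'$ has a descendant of size $\psi(\lambda')$ for which $e$ is prime to $p$. Lifting a path to it, we write it as $\nu'$, where $\nu$ is a descendant of $\lambda$ and $|\nu|\equiv|\lambda|\pmod p$. Lemma \ref{lem:key}, applied to $\nu$, and (\ref{eq:rec}) give the required $\mu$.

A position $\mu$ of positive size satisfies $e(\mu)=\sum_{\alpha_i\in D(\mu)}e(\mu+\alpha_i)$. So if $p\nmid e(\mu)$, the same holds for some option of size $|\mu|-1$. With Proposition \ref{prop:mac}, this proves:
\begin{equation}\label{eq:all}
 \text{for $0\le h\le\psi(\lambda)$, some descendant $\mu$ of $\lambda$ has $|\mu|=\psi(\mu)=h$.}
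\end{equation}

By definition, each move of $\cK(A)_{p,\infty}$ changes a digit of $\psi$. To prove $\sg=\psi$, it remains to find, for each $h<\psi(\lambda)$, an option $\mu$ of $\lambda$ in this game with $\psi(\mu)=h$. We again use induction on $|\lambda|$.

\medskip\noindent\textbf{Case 1: $h\not\equiv|\lambda|\pmod p$.}
Take $\mu$ from (\ref{eq:all}). Since $w_0(\mu)=h\not\equiv w_0(\lambda)$, it is an option of $\lambda$, with $L=0$.

\medskip\noindent\textbf{Case 2: $h\equiv|\lambda|\pmod p$.}
By (\ref{eq:rec}), we have $\lfloor h/p\rfloor<\psi(\lambda')$. So $\lambda'$ has an option in $\cK(A')_{p,\infty}$ on which $\psi$ equals $\lfloor h/p\rfloor$. This option is reached by a path in some $\cK(A')^{(L)}$ that changes $w_L$ modulo $p$. Its lift is a path in $\cK(A)^{(L+1)}$ that changes $w_{L+1}$ modulo $p$. The end $\mu$ of the lift is an option of $\lambda$, and $\psi(\mu)=h$ by (\ref{eq:rec}).

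\medskip
Hence $\sg=\psi$. Assertion (1) is now Proposition \ref{prop:mac}, and (2) was shown in the first paragraph.
\end{proof}

Corollary \ref{cor:dc} follows, because descendants correspond to filters by Lemma \ref{lem:simple}(2).

\begin{proof}[Proof of Corollary \ref{cor:spin}]
By Section \ref{sec:young}, $m$ is the value of $\psi$ on $\xi$. So $\xi$ contains a strict partition $\eta$ of $m$ whose number of standard shifted tableaux is prime to $p$. By Schur's degree formula, a spin representation indexed by $\eta$ has degree equal to this number times a power of $2$. By the spin branching rule, the restriction has a component indexed by each strict partition of $m$ contained in $\xi$. See \cite{HH} for both facts.
\end{proof}

\subsection{Saturation indices}
Theorem \ref{thm:index} comes from the next two lemmas, which are proved in Section \ref{sec:index}.

\begin{lem}\label{lem:parity}
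Let $p=2$ and $h\in\NN$. In $\cK(A)$, the number of options $\mu$ of $\lambda$ with $\psi(\mu)=h$ is odd if and only if $h<\psi(\lambda)$.
\end{lem}

Let $r$ and $N$ be positive integers. We call a forest $F$ \emph{$(r,N)$-rigid} if
\begin{enumerate}
\item $\psi(F)\ge N$;
\item every descendant $G$ of the position $F$ has $\psi(G)\le\psi(F)$;
\item if $G$ arises from $F$ by at most $r$ cuts, then $\psi(G)=\psi(F)$ or $\psi(G)\le\psi(F)-N$.
\end{enumerate}
By (\ref{eq:forest}), if $F$ is $(r,N)$-rigid, then so is $\bullet F$.

\begin{lem}\label{lem:rigid}
If $p$ is odd, then $(r,N)$-rigid forests exist for all $r$ and $N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:index}, assuming Lemmas \ref{lem:parity} and \ref{lem:rigid}]
Every move of $\cK(A)=\cK(A)_{2,2}$ changes $\psi$. So Lemma \ref{lem:parity} shows that its Sprague-Grundy function is $\psi$, which gives (1). For (2), take a $(k,2)$-rigid tree $F$. No sequence of at most $k$ cuts reaches the value $\psi(F)-1$. Hence $\psi$ is not the Sprague-Grundy function of $\cK(A)_{p,j}$ for any $j\le k$.
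\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:nil}

\subsection{Outline}
Let $\Lambda$ be the dominant weight in $W\lambda$. Put
\[
 a=|\lambda|\bmod p,\qquad k=|\lambda'|,\qquad n=pk+a .
\]
We shall find elements $m_\mu\in\mathbb F_p$ such that
\begin{equation}\label{eq:cong}
 (-1)^k\,a!\;e(\lambda')=\sum_\mu m_\mu\,e(\mu)\qquad\text{in }\mathbb F_p,
\end{equation}
where $\mu$ runs over the descendants of $\lambda$ of size $n$. Since $a<p$, Lemma \ref{lem:key} follows at once.

To prove (\ref{eq:cong}), we expand an element attached to $\lambda'$ in elements attached to the descendants of $\lambda$. We then pair both sides with the polynomial $t(t-1)\cdots(t-n+1)$. The constructions in Section \ref{sec:dd} are those of the nil-Hecke ring \cite{KK}. Formula (\ref{eq:chev}) is the equivariant Chevalley formula, which also underlies the skew hook formula of Naruse and Okada \cite{NO}.

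\subsection{Divided differences}\label{sec:dd}
Let $R=\ZZ[\Lambda,\alpha_i:i\in I]$ be the symmetric algebra of $\ZZ\Lambda\oplus Q$, and let $\mathbb K$ be its field of fractions. Each $\mu\in W\Lambda$ is a linear form in $R$. Let $E$ be the $\mathbb K$-vector space with basis $\{\delta_\mu:\mu\in W\Lambda\}$. The group $W$ acts on $E$ by $w(f\delta_\mu)=w(f)\delta_{w\mu}$. For $\beta\in\Phi$, define an operator on both $\mathbb K$ and $E$ by
\[
 \partial_\beta=\beta^{-1}(1-s_\beta).
\]
Then $\partial_\beta R\subset R$, $\partial_\beta\mu=(\mu,\beta)$ and $w\partial_\beta w^{-1}=\partial_{w\beta}$. For $f\in\mathbb K$ and $z\in E$,
\begin{equation}\label{eq:leib}
 \partial_\beta(fz)=s_\beta(f)\,\partial_\beta z+(\partial_\beta f)\,z .
\end{equation}
Direct expansion gives
\begin{equation}\label{eq:braid}
 \partial_\beta^2=0,\qquad
 \partial_\beta\partial_\gamma=\partial_\gamma\partial_\beta\ \text{ if }(\beta,\gamma)=0,\qquad
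 \partial_\beta\partial_\gamma\partial_\beta=\partial_\gamma\partial_\beta\partial_\gamma\ \text{ if }(\beta,\gamma)=-1 .
\end{equation}
Define $\mathbb K$-linear maps $c\colon E\to E$ and $\varepsilon\colon E\to\mathbb K$ by
\[
 c\,\delta_\mu=\mu\,\delta_\mu,\qquad\varepsilon(\delta_\mu)=1 .
\]
Both commute with $W$, and hence with every $\partial_\beta$.

We apply one construction to two triples $(\Sigma,W_\Sigma,\kappa)$.
\begin{enumerate}
\item[(i)] $\Sigma=\{\alpha_i:i\in I\}$, $W_\Sigma=W$ and $\kappa=\Lambda$.
\item[(ii)] $\Sigma=\Pi$, as in Section \ref{sec:quot} with $q=p$. The group $W_\Sigma$ is the Weyl group of $A'$, acting through the reflections $s_\gamma$ for $\gamma\in\Pi$. The position $\kappa$ is the end of a maximal path from $\lambda$ in $\cK(A)'$.
\end{enumerate}
In (ii), we have $\lambda\in W_\Sigma\kappa$, and $\kappa'$ is dominant. By (W2), the stabilizer of $\kappa'$ is generated by reflections that fix $\kappa$. So $\nu\mapsto\nu'$ identifies $W_\Sigma\kappa$ with $W_\Sigma\kappa'$, and (W2) and (W3) apply to the orbit $W_\Sigma\kappa$ in both cases.

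For $\nu\in W_\Sigma\kappa$, write $\nu=s_{\gamma_1}\cdots s_{\gamma_j}\kappa$ with $\gamma_i\in\Sigma$ and $j$ minimal. Put
\[
 y^\Sigma_\nu=\partial_{\gamma_1}\cdots\partial_{\gamma_j}\delta_\kappa .
\]
Any two reduced words of an element are related by braid moves, so this is well defined by (\ref{eq:braid}). We have $\partial_\eta\delta_\kappa=0$ when $(\kappa,\eta)=0$. Hence (W3) and (\ref{eq:braid}) give, for $\gamma\in\Sigma$,
\begin{equation}\label{eq:act}
 \partial_\gamma y^\Sigma_\nu=
 \begin{cases}
 y^\Sigma_{s_\gamma\nu}&\text{if }(\nu,\gamma)>0,\\
 0&\text{if }(\nu,\gamma)\le0.
 \end{cases}
\end{equation}
Since $\partial_\gamma1=0$, we also have
\begin{equation}\label{eq:eps}
 \varepsilon(y^\Sigma_\kappa)=1,\qquad\varepsilon(y^\Sigma_\nu)=0\quad(\nu\ne\kappa).
\end{equation}

\begin{lem}\label{lem:chev}
If $\nu\in W_\Sigma\kappa$ is a position, then
\begin{equation}\label{eq:chev}
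 c\,y^\Sigma_\nu=\nu\,y^\Sigma_\nu+\sum_{\eta\in\Sigma\cap D(\nu)}y^\Sigma_{\nu+\eta}.
\end{equation}
Moreover, $\delta_\mu$ occurs in $y^\Sigma_\nu$ only if $\mu$ is a descendant of $\nu$.
\end{lem}

\begin{proof}
We omit the superscript and use induction on $|\nu|$. If $\Sigma\cap D(\nu)$ is empty, then $\nu=\kappa$ by (W2), and both assertions are clear. Otherwise, choose $\gamma\in\Sigma\cap D(\nu)$ and put $\theta=\nu+\gamma$. Then $(\theta,\gamma)=1$ and $y_\nu=\partial_\gamma y_\theta$. Apply $\partial_\gamma$ to (\ref{eq:chev}) for $\theta$. By (\ref{eq:leib}),
\[
 c\,y_\nu=\nu\,y_\nu+y_\theta+\sum_{\eta\in\Sigma\cap D(\theta)}\partial_\gamma y_{\theta+\eta}.
\]
In the sum, $\eta\ne\gamma$ and $(\theta+\eta,\gamma)=1+(\eta,\gamma)$. By (\ref{eq:act}), the term for $\eta$ is $y_{\nu+\eta}$ if $(\eta,\gamma)=0$, and it is zero otherwise.

For $\eta\in\Sigma\setminus\{\gamma\}$, we have $(\theta,\eta)=(\nu,\eta)+(\gamma,\eta)$ with $(\gamma,\eta)\le0$. As $\theta$ is a position, $\eta$ lies in $D(\nu)$ if and only if $\eta\in D(\theta)$ and $(\eta,\gamma)=0$. This proves (\ref{eq:chev}).

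If $\delta_\mu$ occurs in $y_\nu$ and $\mu\ne\nu$, then it occurs in $(c-\nu)y_\nu$, and so in some $y_{\nu+\eta}$. The last assertion follows by induction.
\end{proof}

From now on, we write $y_\nu$ for $y_\nu^\Sigma$ in case (i), and $z_\nu$ for $y_\nu^\Sigma$ in case (ii). The point of the next lemma is that the coefficients have no denominators.

\begin{lem}\label{lem:int}
We have $z_\lambda=\sum_\mu g_\mu y_\mu$ with $g_\mu\in R$, where $\mu$ runs over the descendants of $\lambda$.
\end{lem}

\begin{proof}
Let $M=\sum_{\mu\in W\Lambda}Ry_\mu$. By (\ref{eq:leib}) and (\ref{eq:act}), $M$ is stable under each $\partial_{\alpha_i}$. It is therefore stable under $s_i=1-\alpha_i\partial_{\alpha_i}$, under $W$, and under $\partial_{w\alpha_i}=w\partial_{\alpha_i}w^{-1}$. Since $\delta_\Lambda\in M$, we get $\delta_\kappa\in M$, and then $z_\lambda\in M$. Write $z_\lambda=\sum_{\mu\in W\Lambda}g_\mu y_\mu$ with $g_\mu\in R$.

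Let $\ell(\mu)$ be the length of the shortest $w$ with $\mu=w\Lambda$. Expanding its definition shows that $y_\mu$ is a nonzero multiple of $\delta_\mu$ plus a combination of $\delta_\nu$ with $\ell(\nu)<\ell(\mu)$. Suppose that $g_\mu\ne0$ for some $\mu$ that is not a descendant of $\lambda$, and choose such a $\mu$ with $\ell(\mu)$ maximal. Then $\delta_\mu$ occurs in no other term $g_\nu y_\nu$. For descendants $\nu$, this is Lemma \ref{lem:chev}, and for the remaining $\nu$ it follows from maximality. So $\delta_\mu$ occurs in $z_\lambda$, contrary to Lemma \ref{lem:chev}.
\end{proof}

\subsection{Reduction modulo $p$}
Let $\pi\colon R\to\mathbb F_p$ be the ring homomorphism with $\pi(\Lambda)=0$ and $\pi(\alpha_i)=-1$. By Lemma \ref{lem:move}(2), $\pi(\nu)=|\nu|$ for every position $\nu\in W\Lambda$.

Let $\nu\in W_\Sigma\kappa$ be a position and $f\in\ZZ[t]$. By (\ref{eq:eps}) and (\ref{eq:chev}), $\varepsilon(f(c)y^\Sigma_\nu)$ lies in $R$. So we may define
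\[
 \langle f,y^\Sigma_\nu\rangle=\pi\bigl(\varepsilon(f(c)\,y^\Sigma_\nu)\bigr)\in\mathbb F_p .
\]
This is linear in $f$ and depends only on $f$ modulo $p$. For $j\in\ZZ$, formula (\ref{eq:chev}) gives
\begin{equation}\label{eq:step}
 \langle(t-j)f,y^\Sigma_\nu\rangle=(|\nu|-j)\langle f,y^\Sigma_\nu\rangle+\sum_{\eta\in\Sigma\cap D(\nu)}\langle f,y^\Sigma_{\nu+\eta}\rangle .
\end{equation}

Put $\Theta_j=t(t-1)\cdots(t-j+1)$, with $\Theta_0=1$. In case (i), we claim that
\begin{equation}\label{eq:first}
 \langle\Theta_j,y_\mu\rangle=
 \begin{cases}e(\mu)&\text{if }|\mu|=j,\\0&\text{otherwise}\end{cases}
\end{equation}
for every position $\mu\in W\Lambda$. For $j=0$, this is (\ref{eq:eps}). Suppose that it holds for $j$, and take $f=\Theta_j$ in (\ref{eq:step}). The first term on the right vanishes. The sum is $e(\mu)$ if $|\mu|=j+1$, and it is zero otherwise. This proves (\ref{eq:first}).

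In case (ii), every position $\nu$ reached from $\lambda$ in $\cK(A)'$ has $|\nu|\equiv a\pmod p$. The moves $\eta\in\Pi\cap D(\nu)$ correspond to the simple moves from $\nu'$. So the same induction, with the factor $t-a$ at each step, gives
\begin{equation}\label{eq:second}
 \langle(t-a)^j,z_\nu\rangle=
 \begin{cases}e(\nu')&\text{if }|\nu'|=j,\\0&\text{otherwise.}\end{cases}
\end{equation}

Exactly $k$ of the integers $0,1,\dots,n-1$ are congruent to $a$ modulo $p$. Hence, in $\mathbb F_p[t]$,
\[
 \Theta_n=(t-a)^kU(t),\qquad U(a)=a!\,\bigl((p-1)!\bigr)^k=(-1)^ka! .
\]
Expanding $U$ in powers of $t-a$ and using (\ref{eq:second}), we obtain
\[
 \langle\Theta_n,z_\lambda\rangle=(-1)^ka!\,e(\lambda').
\]
On the other hand, Lemma \ref{lem:int} and (\ref{eq:first}) show that
\[
 \langle\Theta_n,z_\lambda\rangle=\sum_\mu\pi(g_\mu)\,e(\mu),
\]
summed over the descendants of $\lambda$ of size $n$. This is (\ref{eq:cong}), and Lemma \ref{lem:key} is proved.\qed

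\section{Proofs of Lemmas \ref{lem:parity} and \ref{lem:rigid}}\label{sec:index}

\subsection{Proof of Lemma \ref{lem:parity}}
We use induction on $|\lambda|$, the case $|\lambda|=0$ being trivial. All congruences are modulo $2$. Let $n=\psi(\lambda)$, and let $N_h$ be the number of options of $\lambda$ on which $\psi$ equals $h$. If $h\equiv n$, these options correspond to the options of $\lambda'$ on which $\psi$ equals $\lfloor h/2\rfloor$. So the lemma holds for such $h$.

For any $h\in\NN$, we count the paths $\lambda\to\lambda+\beta\to\lambda+\beta+\gamma$ that end at a position with $\psi=h$. By the induction hypothesis, their number is congruent to $\sum_{j>h}N_j$.

In such a path, $(\lambda,\gamma)+(\beta,\gamma)=-1$, so $(\beta,\gamma)\le0$. The paths with $(\beta,\gamma)=0$ are matched in pairs by exchanging $\beta$ and $\gamma$. If $(\beta,\gamma)=-b<0$, then $\zeta=s_\beta\gamma$ lies in $D(\lambda)\setminus\{\beta\}$ and $(\beta,\zeta)=b$. Lemma \ref{lem:simple}(1) gives $b=1$. So $\zeta=\beta+\gamma$, and the path ends at the option $\lambda+\zeta$.

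Conversely, fix $\zeta\in D(\lambda)$. By Lemma \ref{lem:simple}(1), the paths of the second kind that end at $\lambda+\zeta$ correspond to the $\beta\in D(\lambda)\setminus\{\zeta\}$ for which $s_\zeta\beta$ is negative; then $\gamma=\zeta-\beta$. By Lemma \ref{lem:move}, there are $\hgt\zeta-1$ such $\beta$. If $\psi(\lambda+\zeta)=h$, then $\hgt\zeta\equiv n-h$. Therefore
\begin{equation}\label{eq:two}
 \sum_{j>h}N_j\equiv(n-h-1)N_h .
\end{equation}

Now let $h\not\equiv n$. By (\ref{eq:two}), $N_h\equiv\sum_{j\ge h}N_j$. If $h=0$, this sum is $|\lambda|$, which is odd, and $0<n$ as required. If $h>0$, then (\ref{eq:two}) for $h-1$ gives $N_h\equiv N_{h-1}$. We know that $N_{h-1}$ is odd exactly when $h-1<n$. As $h\ne n$, this is equivalent to $h<n$.\qed

\subsection{Proof of Lemma \ref{lem:rigid} for $r=1$}
The \emph{value} of a forest will mean its $\psi$, which we compute by (\ref{eq:forest}). Let $P_j$ be the path with $j$ vertices, rooted at one end; its value is $j$. Let $\bullet^j$ denote the addition of $j$ successive roots. Choose $q=p^s\ge N$, and put
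\[
 F=\bullet^q(P_{pq}\sqcup P_{pq})\ \sqcup\ P_{(p-1)q}.
\]
Since $p\ge3$, we have $\psi(F)=(2pq+q)\oplus(p-1)q=2pq$. Also $|F|=3pq$.

Every cut changes the value of $F$ by at least $q$ in absolute value, as the following three cases show.
\begin{enumerate}
\item A cut in $P_{(p-1)q}$ gives the value $2pq+q+x$ with $0\le x<(p-1)q$.
\item A cut at one of the $q$ added roots gives the value $x+(p-1)q$ with $0\le x<q$.
\item A cut in a copy of $P_{pq}$ gives the first component a value $u$ with $pq+q\le u<2pq+q$. If $u<2pq$, the total value is $u-q<2pq-q$. Otherwise, it is $u+(p-1)q\ge2pq+q$.
\end{enumerate}

Choose $K$ with $(p^K-1)/2\ge2pq$, and let $G=\bullet^jF$ have value $(p^K-1)/2$. A cut at one of the $j$ new roots lowers the value by more than $2pq$. So every cut in $G$ changes its value by at least $q$, and hence changes a digit in a place $L\ge s$. Since $|G|=\psi(G)+pq<p^K$, every descendant of $G$ has value less than $p^K$.

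The forest $G\sqcup G$ has value $p^K-1$, and none of its descendants has a larger value. A single cut changes one of the digits $p-1$ in a place $L\ge s$, so it lowers the value by at least $q$. Thus $G\sqcup G$ is $(1,N)$-rigid.

\subsection{Proof of Lemma \ref{lem:rigid} for general $r$}
Assume that the lemma holds for $r$ and all $N$. Given $N$, take a $(1,N)$-rigid forest $T$, with leaves numbered $1,\dots,m$. Adding roots to an $(r,N+|T|)$-rigid forest, we obtain $(r,N+|T|)$-rigid forests $B_1,\dots,B_m$ with
\[
 \psi(B_i)=p^{K_i},\qquad K_1<\dots<K_m,\qquad p^{K_1}>|T| .
\]
Let $H$ be obtained from $T$ by attaching $B_i$ below the $i$th leaf, for each $i$. Put $b=\sum_ip^{K_i}$. Every subforest of $T$ has value less than $p^{K_1}$, so (\ref{eq:forest}) gives $\psi(H)=b+\psi(T)$. We show that $H$ is $(r+1,N)$-rigid.

Let $H_*$ be a descendant of $H$, and let $x_i\le p^{K_i}$ be the value of what remains of $B_i$. Call $i$ \emph{damaged} if $x_i<p^{K_i}$. A cut at a vertex of $T$ makes some $x_i$ zero. Since $x\oplus y\le x+y$, we have
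\begin{equation}\label{eq:subadd}
 \psi(H_*)\le x_1+\dots+x_m+|T| .
\end{equation}

\medskip\noindent\textbf{Claim.}
If $d$ indices are damaged, then either $\psi(H_*)<b$, or $\psi(H_*)=b+\psi(T_*)$ for some $T_*$ obtained from $T$ by at most $d$ cuts.

\medskip
The forest $H$ is built from the $B_i$ by the operations $\bullet$ and $\sqcup$. We prove the claim for each piece in this construction, with $b$, $d$ and $T$ restricted to that piece. It is clear for a single $B_i$, where the part of $T$ is empty. For any piece with $d=0$, it holds with $T_*=T$.

Consider the addition of a root, with $d\ge1$. If the root has been cut, the value is $0<b$. Otherwise, the value is $v+1$, where $v$ is the value below the root. If $v=b+\psi(T_*)$, we use $\bullet T_*$. If $v<b$, then either $v+1<b$, or $v+1=b$. In the latter case we use the empty forest, which takes one cut.

Consider the union of two pieces, with values $v_1,v_2$ and sums $b_1,b_2$. If $v_j=b_j+\psi(T_{j*})$ for both $j$, we use $T_{1*}\sqcup T_{2*}$. Otherwise, look at the highest place in which $v_1$ differs from $b_1$ or $v_2$ differs from $b_2$. This place is some $K_i$, where $i$ belongs to one piece, and both $v_1$ and $v_2$ have the digit $0$ there. Above this place, $v_1\oplus v_2$ agrees with $b_1+b_2$. Hence $v_1\oplus v_2<b_1+b_2$, and the claim is proved.

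The claim and the rigidity of $T$ give $\psi(H_*)\le\psi(H)$ for every descendant $H_*$. Now suppose that $H_*$ arises from at most $r+1$ cuts.

\medskip\noindent\textbf{Case 1: $x_i\le p^{K_i}-N-|T|$ for some $i$.}
By (\ref{eq:subadd}), $\psi(H_*)\le b-N\le\psi(H)-N$.

\medskip\noindent\textbf{Case 2: $x_i>p^{K_i}-N-|T|$ for all $i$.}
No $x_i$ is zero, so no vertex of $T$ was cut. By rigidity, each damaged $B_i$ received more than $r$ cuts. Hence $d\le1$. By the claim, either $\psi(H_*)<b\le\psi(H)-N$, or $\psi(H_*)=b+\psi(T_*)$ with $T_*$ obtained by at most one cut. In the latter case, the rigidity of $T$ gives $\psi(H_*)=\psi(H)$ or $\psi(H_*)\le\psi(H)-N$.

\medskip
Finally, $\psi(H)\ge\psi(T)\ge N$. So $H$ is $(r+1,N)$-rigid, and the induction is complete.\qed

\end{document}
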